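\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EW}{\textup{EW}}
\newcommand{\MMS}{\textup{MMS}}
\newcommand{\RB}{\mathcal{R}_{n,m}}
\newcommand{\Inst}{\mathcal{I}_{n,m}}

\title{Short Proofs for the Fairness of\\ Recursively Balanced Picking Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recursively balanced picking sequence allocates indivisible goods in rounds, with one turn per agent in each round.
Celine, Suksompong, and Yuen showed that for $n$ agents and $m$ goods, every such sequence has egalitarian price exactly $\min\{\lceil m/n\rceil,\lfloor\log_2 n\rfloor+1\}$ relative to the others with the same first round.
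We give a short proof of this theorem, in which a single halving inequality replaces their analysis of a directed graph.
We also shorten their characterization of the maximin share (MMS) guarantees of these sequences, by comparing each agent directly with the agent who picks last in the first round.

\medskip\noindent
\textbf{Keywords:} Picking sequence, Egalitarian welfare, Maximin share, Fair division
\end{abstract}

\section{Introduction}
\label{sec:intro}

Taking turns is perhaps the most familiar way to share a collection of indivisible goods.
The order of the turns is called a \emph{picking sequence}, and the agent on turn takes the remaining good that she likes best \citep{KohlerCh71,BouveretLa11}.
If the turns are arranged in rounds in which everyone picks once, the sequence is \emph{recursively balanced}.
Under additive utilities, the outcome is then \emph{envy-free up to one good (EF1)}, however each round is ordered \citep{AmanatidisAzBi23}.

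Since EF1 cannot tell these sequences apart, \citet{CelineSuYu25} compared them by egalitarian welfare and by maximin share (MMS), and obtained exact answers for both.
Their most involved argument establishes that reordering the rounds after the first can improve the egalitarian welfare by a logarithmic factor, and no more.
It builds a directed graph on the goods, runs a second induction along the paths of this graph, and shows that a certain subgraph is a perfect binary tree.
Is there a more direct reason for the logarithm?

In this paper, we show that one counting inequality accounts for it.

\subsection{Our Results}

All of the theorems below are due to \citet{CelineSuYu25}; our contribution lies in the proofs.
We prove each theorem in full, for all $m\ge n\ge 2$, without invoking any earlier result.

In Section~\ref{sec:ew}, we treat the egalitarian price.
The main result is Theorem~\ref{thm:main}, which gives the price $\min\{\lceil m/n\rceil,\lfloor\log_2 n\rfloor+1\}$.
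As in the original proof, the upper bound rests on an inductive comparison between the picks of two sequences $\pi$ and $\pi'$ (Lemma~\ref{lem:halving}).
Our inductive step is new.
Take the goods picked in one round of $\pi$, and watch them disappear under $\pi'$.
Whenever one of them survives a round, its owner under $\pi$ has passed it over, and must have removed another of these goods instead.
Their number therefore halves in every round.
For the lower bound, we use the original instance with the number of contested goods cut down to one less than a power of two.
This removes both the rounding calculations and the separate construction for $m<2n$.
We also include a condensed version of the original argument for the price relative to unbalanced sequences (Theorem~\ref{thm:all}).

In Section~\ref{sec:mms}, we turn to MMS.
The original characterization goes through seven lemmas, which compare agents $1,\dots,n-1$ with an explicit benchmark in several ranges of $m$.
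We instead compare them with agent~$n$, one prefix at a time.
This settles every agent with at least two turns, and the exceptional ``irregular'' sequences emerge from one chain of inequalities for the remaining agents (Theorem~\ref{thm:mms}).
The best and worst sequences can then be read off (Theorems~\ref{thm:best} and~\ref{thm:worst}).

\subsection{Further Related Work}

We are not aware of any earlier proofs of these theorems other than those of \citet{CelineSuYu25}.
A related logarithm appears in the work of \citet{MaharaMiOk24}, who showed that changing the agent order in round-robin can create ``position envy'' of $\lfloor\log_2 n\rfloor$ goods.
Comparing two runs of a picking procedure by counting the goods taken in one but not yet in the other is a known technique in the study of manipulation \citep{AmanatidisBiLa23,HuangTaYa25}.
There the reported preferences differ between the runs, whereas here the sequences do.

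Bounding an agent's MMS by discarding her top goods, and then checking that her turns are frequent enough, is an approach used by \citet{AmanatidisBiMa16} and more recently by \citet{HuangTe26}.
Lemma~\ref{lem:lower} starts in this way.
Its summation by parts, its part~(b), and the instance in Lemma~\ref{lem:upper} are adapted from \citet[Sec.~4.1]{CelineSuYu25}.

\section{Preliminaries}
\label{sec:prelim}

There are agents $N=\{1,\dots,n\}$ and goods $M=\{g_1,\dots,g_m\}$, where $m\ge n\ge2$.
Agent $i$ has a nonnegative additive utility function $u_i$, together with a strict total order $\succ_i$ on $M$ such that $u_i(g)>u_i(g')$ implies $g\succ_i g'$.
These data form an \emph{instance}, and $\Inst$ is the set of instances.
In the instances that we construct, unspecified utilities are zero and ties go to the good $g_j$ with the smaller index $j$.

Under a \emph{picking sequence} $\pi=(a_1,\dots,a_m)\in N^m$, agent $a_t$ takes her $\succ_{a_t}$-best available good at turn $t$.
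Thus, an agent's successive picks get worse, and any good that she prefers to her current pick has already been taken.
We write $A_i^\pi$ for the final bundle of agent $i$.
The \emph{egalitarian welfare} of $\pi$ in an instance $\mathcal I$ is $\EW(\pi,\mathcal I)=\min_{i\in N}u_i(A_i^\pi)$.
The \emph{maximin share} $\MMS_i$ is the maximum of $\min_j u_i(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$.

Turns $(r-1)n+1,\dots,rn$ form \emph{round} $r$; the last round may be incomplete.
A sequence is \emph{recursively balanced} if no agent appears twice in a round.
Equivalently, in each prefix, any two agents' numbers of turns differ by at most one.
Let $\Pi_{n,m}$ be the set of sequences whose first round is $(1,\dots,n)$, and let $\RB$ consist of its recursively balanced members.
\emph{Round-robin} is the sequence that uses the order $(1,\dots,n)$ in every round.

\section{Egalitarian Price}
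\label{sec:ew}

The \emph{egalitarian price} of $\pi\in\RB$ is the worst-case ratio $\EW(\pi',\mathcal I)/\EW(\pi,\mathcal I)$, where $\pi'$ ranges over $\Pi_{n,m}$ or over $\RB$, and $0/0$ is read as $1$.
To bound it by $C\ge1$, it suffices to show that $u_k(A_k^{\pi'})\le C\cdot u_k(A_k^\pi)$ for every agent $k$.

We avoid incomplete rounds in this section by padding.
Add \emph{dummy} goods $g_{m+1},g_{m+2},\dots$ of zero utility, which all agents rank in this order below the goods of $M$.
Extend each recursively balanced sequence arbitrarily to infinitely many complete rounds.
The first $m$ turns are unaffected and later turns yield only dummies, so no utility changes.
Let $x_r^i$ be the good that agent $i$ picks in round $r$ of $\pi$, and write the second round of $\pi$ as
\[
(b_{n-1},\dots,b_1,b_0).
\]
Finally, if $w_1\ge w_2\ge\dots\ge0$, then cutting the sum into blocks of $C$ terms gives
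\begin{equation}
\label{eq:blocks}
\sum_{j\ge1}w_j\le C\sum_{s\ge0}w_{sC+1}.
\end{equation}

\subsection{Price Relative to All Picking Sequences}

We start with the easier of the two prices.

\begin{theorem}[\citep{CelineSuYu25}]
\label{thm:all}
Every $\pi\in\RB$ satisfies
\[
\sup_{\mathcal I\in\Inst}\ \max_{\pi'\in\Pi_{n,m}}\frac{\EW(\pi',\mathcal I)}{\EW(\pi,\mathcal I)}=\min\{m-n+1,\,n\}.
\]
\end{theorem}

\begin{proof}
For the upper bound, fix an agent $k$.
Her bundle under $\pi'$ is contained in the list $z_1\succ_k z_2\succ_k\cdots$ formed by $z_1=x_1^k$ and the goods left after the first round.
Only $m-n+1$ entries belong to $M$, so the list is worth at most $(m-n+1)\,u_k(A_k^\pi)$ to her.
Moreover, at most $sn$ entries are gone before her turn in round $s+1$ of $\pi$, so $x_{s+1}^k\succeq_k z_{sn+1}$ for all $s\ge0$.
By \eqref{eq:blocks}, the list is also worth at most $n\cdot u_k(A_k^\pi)$.

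For the lower bound, let $T=\min\{m,2n-1\}$.
Agent $b_0$ values each of $g_1,\dots,g_T$ at $1$, and the other agents value each good of $M$ at $n$.
Under any sequence, $g_t$ is picked at turn $t$.
The second turn of $b_0$ in $\pi$ is turn $2n>T$, so $\pi$ has welfare $1$.
The sequence $(1,\dots,n,b_0,\dots,b_0)$ has welfare $T-n+1=\min\{m-n+1,n\}$.
\end{proof}

\subsection{Price Relative to Recursively Balanced Picking Sequences}

We now come to the main theorem.
Put $L=\lfloor\log_2 n\rfloor+1$, so that $2^{L-1}\le n<2^L$.

\begin{theorem}[\citep{CelineSuYu25}]
\label{thm:main}
Every $\pi\in\RB$ satisfies
\[
\sup_{\mathcal I\in\Inst}\ \max_{\pi'\in\RB}\frac{\EW(\pi',\mathcal I)}{\EW(\pi,\mathcal I)}=\min\{\lceil m/n\rceil,\ \lfloor\log_2 n\rfloor+1\}.
\]
\end{theorem}

\begin{proof}
We first prove the upper bound.
Fix an instance and $\pi'\in\RB$, and let $y_r^i$ be the good that agent $i$ picks in round $r$ of $\pi'$.

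\begin{lemma}
\label{lem:halving}
For every agent $k$ and every integer $s\ge0$, we have $x_{s+1}^k\succeq_k y_{sL+1}^k$.
\end{lemma}

\begin{proof}
We use induction on $s$.
The case $s=0$ holds because the first rounds coincide.
Let $s\ge1$ and $\tau=(s-1)L+1$.
The inductive hypothesis gives $x_r^i\succeq_i x_s^i\succeq_i y_\tau^i$ for all $i\in N$ and $r\le s$.
Hence, the goods picked in the first $s$ rounds of $\pi$ are all gone by the end of round $\tau$ of $\pi'$.
Since any good that agent $i$ prefers to $x_{s+1}^i$ is picked before it in $\pi$, we obtain the following.
\begin{itemize}
\item[$(*)$] If $t>\tau$ and $y_t^i\succ_i x_{s+1}^i$, then $y_t^i$ is picked in round $s+1$ of $\pi$, before agent $i$'s turn.
\end{itemize}

Suppose that $y_{\tau+L}^k\succ_k x_{s+1}^k$ for some $k$.
Let $P$ be the set of goods picked in round $s+1$ of $\pi$ before agent $k$'s turn.
The agents who pick them there, their \emph{owners}, are distinct and do not include $k$.
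Let $d_t$ be the number of goods of $P$ left at the end of round $t$ of $\pi'$.

Consider round $t$ of $\pi'$, where $\tau<t\le\tau+L$.
Each owner $i$ of one of the $d_t$ surviving goods passes over that good, so $y_t^i\succ_i x_{s+1}^i$.
The same relation holds for $i=k$, as $y_t^k\succeq_k y_{\tau+L}^k$.
By $(*)$, these $d_t+1$ agents all pick from $P$ in this round.
Therefore $d_{t-1}-d_t\ge d_t+1$, that is,
\[
d_{t-1}+1\ge2(d_t+1).
\]
Applying this $L$ times gives $n\ge|P|+1\ge d_\tau+1\ge2^L$, a contradiction.
\end{proof}

By \eqref{eq:blocks} and Lemma~\ref{lem:halving}, every agent $k$ has
\[
u_k(A_k^{\pi'})\le L\sum_{s\ge0}u_k(y_{sL+1}^k)\le L\sum_{s\ge0}u_k(x_{s+1}^k)=L\cdot u_k(A_k^\pi).
\]
Also, $\pi'$ gives her at most $\lceil m/n\rceil$ goods of $M$, none better than $y_1^k=x_1^k$, so $u_k(A_k^{\pi'})\le\lceil m/n\rceil\cdot u_k(A_k^\pi)$.
This proves the upper bound.

\medskip
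For the lower bound, let $\ell=\min\{\lceil m/n\rceil,L\}$ and $q=2^{\ell-1}-1\le n-1$.
We have $q\le m-n$: this is clear if $m\ge2n$, and otherwise $\ell\le2$ and $q=\ell-1\le m-n$.
Call $g_{n+1},\dots,g_{n+q}$ \emph{prizes} and rename them $p_q,\dots,p_1$, in this order.
Call $g_{n+q+1},\dots,g_m$ \emph{fillers}.
The utilities are as follows:
\begin{itemize}
\item Agent $b_0$ values $g_{b_0}$ and each prize at $1$.
\item For $j\ge1$, agent $b_j$ values $g_{b_j}$ at $n$, and values each filler and each prize $p_h$ with $h\ge j$ at $1$.
\end{itemize}
In the first round, each agent $i$ takes $g_i$, so everyone except $b_0$ obtains utility at least $n\ge\ell$.
From then on, $b_j$ takes the available prize with the largest subscript if this subscript is at least $j$.
Failing that, she takes a filler if one remains.

The second round of $\pi$ is $(b_{n-1},\dots,b_1,b_0)$.
By downward induction on $j\ge1$, no prize $p_h$ with $h\ge j$ is left after $b_j$'s turn: only $p_j$ can still be available among these, in which case she takes it.
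Thus $b_0$ gets no prize, and $\pi$ has welfare $1$.

Let $\pi'$ use the order $(b_0,b_1,\dots,b_{n-1})$ in every round after the first.
Suppose that such a round begins with exactly the prizes $p_1,\dots,p_{2h-1}$ and ends with a filler still available.
Then $b_0,\dots,b_{h-1}$ take $p_{2h-1},\dots,p_h$ respectively, and the other agents take fillers, leaving $p_1,\dots,p_{h-1}$.

Now consider the start of round $r$, where $2\le r\le\ell$.
If a filler remains, the previous paragraph applies to rounds $2,\dots,r-1$, so $2^{\ell-r+1}-1\ge1$ prizes remain.
If no filler remains, then all remaining goods of $M$ are prizes, and there is at least one since $r\le\lceil m/n\rceil$.
Either way, $b_0$ opens the round by taking a prize.
Her utility, and hence the welfare of $\pi'$, is at least $\ell$.
\end{proof}

\section{Maximin Share}
\label{sec:mms}

In this section, we fix $\pi\in\RB$ and use no padding.
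Let $c_i(t)$ count agent $i$'s turns among the first $t$, so that $\lfloor t/n\rfloor\le c_i(t)\le\lceil t/n\rceil$.
Let $n=t_1<\dots<t_R$ be the turns of agent $n$, and let $t_{R+1}=m+1$.
Define
\begin{equation}
\label{eq:alpha}
\alpha=\min_{n\le t\le m}\frac{c_n(t)}{t-n+1}=\min_{2\le r\le R+1}\frac{r-1}{t_r-n}.
\end{equation}
The two minima agree because $c_n(t)=r-1$ for $t_{r-1}\le t\le t_r-1$.
Taking $t=n$ shows that $\alpha\le1$.

\subsection{Guarantees for Individual Agents}

We need one lower bound and one family of instances.
For $i\in N$, put
\[
\mu_i=\left\lfloor\frac{m-i+1}{n-i+1}\right\rfloor=1+\left\lfloor\frac{m-n}{n-i+1}\right\rfloor.
\]

\begin{lemma}
\label{lem:lower}
The following hold in every instance.
\begin{enumerate}
\item[(a)] If $i=n$ or agent $i$ has at least two turns, then $u_i(A_i^\pi)\ge\alpha\cdot\MMS_i$.
\item[(b)] For every agent $i$, we have $u_i(A_i^\pi)\ge\MMS_i/\mu_i$.
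\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1\ge\dots\ge v_m$ be agent $i$'s values for the goods, and let $v_{m+1}=0$.
If she picks at turn $t$, she gains at least $v_t$.
In any partition of $M$ into $n$ bundles, at least $n-i+1$ bundles avoid her top $i-1$ goods.
One of them has at most $\mu_i$ goods, each worth at most $v_i$.
As she picks at turn $i$, part~(b) follows.

The same observations, with summation by parts, give
\begin{align*}
u_i(A_i^\pi)&\ge\sum_{t:\,a_t=i}v_t=\sum_{t=i}^m c_i(t)\,(v_t-v_{t+1}),\\
\MMS_i&\le\frac{v_i+\dots+v_m}{n-i+1}=\sum_{t=i}^m\frac{t-i+1}{n-i+1}\,(v_t-v_{t+1}).
\end{align*}
For (a), it thus suffices to show that $c_i(t)\ge\alpha\cdot\frac{t-i+1}{n-i+1}$ for $i\le t\le m$.
This holds by \eqref{eq:alpha} if $i=n$, and by $\alpha\le1$ if $t\le n$.
Otherwise $i<n<t$, so $\frac{t-i+1}{n-i+1}=1+\frac{t-n}{n-i+1}\le\frac{t-n+2}{2}$, and we only need $\alpha(t-n+2)\le2c_i(t)$.
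\begin{itemize}
\item If $c_i(t)\ge2$, then $\alpha(t-n+2)\le c_n(t)+\alpha\le c_i(t)+2\le2c_i(t)$.
\item If $c_i(t)=1$, then $t<2n$, and $t<m$ because agent $i$'s second turn is still to come.
Hence $\alpha(t-n+2)\le c_n(t+1)\le2$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{lem:upper}
For any $i\in N$ and $n\le t\le m$, there is an instance in which $u_i(A_i^\pi)=c_i(t)$ and $\MMS_i\ge\lfloor(t-i+1)/(n-i+1)\rfloor\ge1$.
\end{lemma}

\begin{proof}
Let everyone value $g_1,\dots,g_{i-1}$ at $m$ each and $g_i,\dots,g_t$ at $1$ each.
The goods are picked in index order, so agent $i$ receives utility $c_i(t)$.
For the bound on $\MMS_i$, put $g_1,\dots,g_{i-1}$ in separate bundles and spread $g_i,\dots,g_t$ as evenly as possible over the other $n-i+1$ bundles.
\end{proof}

\subsection{Guarantees for Recursively Balanced Picking Sequences}

The \emph{MMS guarantee} $\gamma(\pi)$ is the infimum of $u_i(A_i^\pi)/\MMS_i$ over all instances and all agents with $\MMS_i>0$.
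It equals $\alpha$ except for the following sequences, identified by \citet{CelineSuYu25}.

\begin{definition}
The sequence $\pi$ is \emph{irregular} if $m=n+2d$ for some integer $d\ge1$, agent $n-1$ has only one turn, and agent $n$ has her second turn by turn $n+d$.
All other sequences are \emph{regular}.
\end{definition}

Note that if some agent has only one turn, then $m<2n$.

\begin{theorem}[\citep{CelineSuYu25}]
\label{thm:mms}
If $\pi$ is regular, then $\gamma(\pi)=\alpha$, and agent $n$ attains this ratio in some instance.
If $\pi$ is irregular, then $\gamma(\pi)=2/(m-n+2)$, and agent $n-1$ attains this ratio in some instance.
\end{theorem}

\begin{proof}
Let $\pi$ be regular.
By Lemma~\ref{lem:lower}, an agent $i$ can receive less than $\alpha\cdot\MMS_i$ only if $i<n$, she has a single turn, and $\alpha\mu_i>1$.
Suppose that this happens, and let $d=\mu_i-1\ge1$.
Since $m<2n$,
\[
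\frac{m-n+1}{d+1}<\alpha(m-n+1)\le c_n(m)\le2,
\]
so $m-n\le2d$.
By the definition of $\mu_i$,
\[
2d\le(n-i+1)\,d\le m-n\le2d,
\]
which forces $i=n-1$ and $m=n+2d$.
Finally, $c_n(n+d)\ge\alpha(d+1)>1$.
Thus $\pi$ is irregular, a contradiction.
Hence $\gamma(\pi)\ge\alpha$, and Lemma~\ref{lem:upper}, with $i=n$ and a minimizer $t$ in \eqref{eq:alpha}, shows that this ratio is attained.

Now let $\pi$ be irregular with $m=n+2d$, so that $2/(m-n+2)=1/(d+1)$.
Every $i<n$ has $\mu_i\le d+1$.
Also $\alpha\ge1/(d+1)$, since $c_n(t)/(t-n+1)$ is at least $1/d$ for $n\le t<n+d$ and at least $2/(2d+1)$ for $n+d\le t\le m$.
Lemma~\ref{lem:lower} gives $\gamma(\pi)\ge1/(d+1)$, and Lemma~\ref{lem:upper}, with $i=n-1$ and $t=m$, shows that this ratio is attained.
\end{proof}

It remains to find the extreme values of $\gamma$.
We begin with the largest.

\begin{theorem}[Best sequences \citep{CelineSuYu25}]
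\label{thm:best}
Every $\pi\in\RB$ satisfies
\[
\gamma(\pi)\le\alpha_{\max}:=\min\left\{\frac{\lfloor m/n\rfloor}{\lfloor m/n\rfloor n-n+1},\ \frac{\lceil m/n\rceil}{m-n+1}\right\}.
\]
Equality holds if and only if $\pi$ is regular, agent $n$ picks in every round, and $t_r\le n+(r-1)/\alpha_{\max}$ for $2\le r\le\lceil m/n\rceil$.
In particular, it holds if all rounds after the first use the order $(n,n-1,\dots,1)$.
\end{theorem}

\begin{proof}
If $\pi$ is irregular, then $n+2\le m<2n$, so $\alpha_{\max}=2/(m-n+1)>\gamma(\pi)$.
Let $\pi$ be regular, so that $\gamma(\pi)=\alpha$.
Taking $t=\lfloor m/n\rfloor n$ and $t=m$ in \eqref{eq:alpha} gives $\alpha\le\alpha_{\max}$.

Equality means that $(r-1)/(t_r-n)\ge\alpha_{\max}$ for $2\le r\le R+1$.
For $r\le R$, this is the stated bound on $t_r$.
For $r=R+1$, it reads $R/(m-n+1)\ge\alpha_{\max}$, which is true if $R=\lceil m/n\rceil$.
Otherwise $R=\lfloor m/n\rfloor<m/n$, and $R/(m-n+1)$ is smaller than both terms defining $\alpha_{\max}$.

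The sequence in the last assertion is regular, as agent $n-1$ picks twice whenever $m\ge n+2$.
Agent $n$ opens every round $r\ge2$, so $(r-1)/(t_r-n)=s/(sn-n+1)$ with $s=r-1\le\lfloor m/n\rfloor$.
This expression decreases in $s$, and is therefore at least $\alpha_{\max}$.
\end{proof}

\begin{theorem}[Worst sequences \citep{CelineSuYu25}]
\label{thm:worst}
Every $\pi\in\RB$ satisfies
\[
\gamma(\pi)\ge\alpha_{\min}:=\max\left\{\frac1n,\ \frac1{m-n+1}\right\}.
\]
Equality holds if and only if
\begin{enumerate}
\item[(i)] $m<2n$ and agent $n$ has only one turn, or
\item[(ii)] $m\ge2n$ and some round after the first begins with $n-1$ turns of agents other than $n$.
\end{enumerate}
In particular, it holds for round-robin.
\end{theorem}

\begin{proof}
An irregular sequence satisfies neither (i) nor (ii), and has $\gamma(\pi)=2/(m-n+2)>1/(m-n+1)=\alpha_{\min}$.
Let $\pi$ be regular, so that $\gamma(\pi)=\alpha$, and let $n\le t\le m$.

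If $m<2n$, then $c_n(t)/(t-n+1)\ge1/(m-n+1)=\alpha_{\min}$, with equality exactly when $t=m$ and $c_n(m)=1$.
This is condition~(i).

If $m\ge2n$, then $\alpha_{\min}=1/n$ and $c_n(t)\ge\lfloor t/n\rfloor\ge(t-n+1)/n$.
Both inequalities are tight exactly when $t=rn-1$ and $c_n(t)=r-1$ for some $r\ge2$.
Such a $t$ exists if and only if (ii) holds.
\end{proof}

\section{Conclusion}

We have given short, self-contained proofs of the egalitarian prices and the MMS guarantees of recursively balanced picking sequences.
The logarithmic price reflects the fact that the goods of one round of $\pi$ halve in number with each round of $\pi'$.
The MMS guarantee is governed by agent $n$ because only an agent with a single turn can have a weaker one.

The halving argument uses only the agents' rankings, and the balance of $\pi$ enters through the fact that each owner has one good in $P$.
It would be interesting to determine the exact price when a round may give an agent several turns, as happens when agents have unequal entitlements.

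\begin{thebibliography}{9}

\bibitem[Amanatidis et~al.(2023a)]{AmanatidisAzBi23}
G.~Amanatidis, H.~Aziz, G.~Birmpas, A.~Filos-Ratsikas, B.~Li, H.~Moulin, A.~A. Voudouris, and X.~Wu.
Fair division of indivisible goods: Recent progress and open questions.
\emph{Artificial Intelligence} 322 (2023), 103965.

\bibitem[Amanatidis et~al.(2023b)]{AmanatidisBiLa23}
G.~Amanatidis, G.~Birmpas, P.~Lazos, S.~Leonardi, and R.~Reiffenh\"auser.
Round-robin beyond additive agents: Existence and fairness of approximate equilibria.
arXiv:2301.13652, 2023.

\bibitem[Amanatidis et~al.(2016)]{AmanatidisBiMa16}
G.~Amanatidis, G.~Birmpas, and E.~Markakis.
On truthful mechanisms for maximin share allocations.
In \emph{Proceedings of IJCAI}, 2016. arXiv:1605.04026.

\bibitem[Bouveret and Lang(2011)]{BouveretLa11}
S.~Bouveret and J.~Lang.
A general elicitation-free protocol for allocating indivisible goods.
In \emph{Proceedings of IJCAI}, 2011, 73--78.

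\bibitem[Celine et~al.(2026)]{CelineSuYu25}
K.~F. Celine, W.~Suksompong, and S.~M. Yuen.
Comparing the fairness of recursively balanced picking sequences.
In \emph{Proceedings of AAMAS}, 2026. arXiv:2512.17604.

\bibitem[Huang et~al.(2025)]{HuangTaYa25}
H.~Huang, B.~Tao, M.~Yang, and S.~Zhou.
Incentive analysis of collusion in fair division.
arXiv:2510.01689, 2025.

\bibitem[Huang and Teh(2026)]{HuangTe26}
Y.~Huang and N.~Teh.
Online fair division with upgrade recourse.
arXiv:2610.16943, 2026.

\bibitem[Kohler and Chandrasekaran(1971)]{KohlerCh71}
D.~A. Kohler and R.~Chandrasekaran.
A class of sequential games.
\emph{Operations Research} 19, 2 (1971), 270--277.

\bibitem[Mahara et~al.(2024)]{MaharaMiOk24}
R.~Mahara, R.~Mizutani, T.~Oki, and T.~Yokoyama.
Position fair mechanisms allocating indivisible goods.
arXiv:2409.06423, 2024.

\end{thebibliography}

\end{document}
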